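\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\problembox}[3]{%
\begin{tcolorbox}[colback=white,colframe=black!50,boxsep=1pt]
\textsc{#1}\\[0.2ex]\textbf{Input:} #2\\[0.2ex]\textbf{Question:} #3
\end{tcolorbox}}

\title{Packing rainbow spanning trees is hard\\ two edges away from Edmonds' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disjoint rainbow spanning trees of an edge-colored graph are disjoint common bases of a graphic matroid and a partition matroid. If the color classes are the in-stars of an orientation, then Edmonds' arborescence theorem tells when $k$ such trees exist. For arbitrary colorings, the problem was shown to be NP-complete by B\'erczi, Cs\'aji, and Kir\'aly and by H\"orsch, Kaiser, and Kriesell.

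We determine exactly how many edges may violate Edmonds' hypothesis before the problem becomes hard. With one such edge, we prove a min-max theorem and give a polynomial algorithm. With two, the problem is NP-complete for every $k\geq 2$, even if the graph is the union of $k$ spanning trees, each color class has $k$ edges, and all classes but one are in-stars of an orientation. We also show that, for general colorings, deciding the existence of $k$ trees stays NP-complete when the fractional packing number is at least $k+1-\varepsilon$. Finally, decomposing a $k$-partition-connected digraph is NP-complete even if a single vertex has in-degree larger than $k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given two matroids on the same ground set, how many pairwise disjoint common bases do they have? A single common base can be found by matroid intersection~\cite{edmonds1970}, but the packing problem is intractable in the oracle model~\cite{berczi2021}. Two classical special cases have a good answer. One is that of strongly base orderable matroids~\cite{davies1976}, and the other is Edmonds' theorem on disjoint arborescences~\cite{edmonds1973}.

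In the second case, one matroid is graphic and the other is a partition matroid. Such a pair is described by an edge-colored graph $G$. A spanning tree is \emph{rainbow} if its edges have distinct colors. We write $\gamma(G)$ for the maximum number of edge-disjoint rainbow spanning trees. The \emph{fractional packing number} $\gamma^*(G)$ is the largest total of nonnegative weights that can be put on rainbow spanning trees so that the trees through any edge have total weight at most one. Clearly, $\gamma(G)\leq\lfloor\gamma^*(G)\rfloor$.

\problembox{Packing Rainbow Spanning Trees}{An edge-colored graph $G$ and a positive integer $k$.}{Is $\gamma(G)\geq k$?}

Call a coloring an \emph{in-star coloring} if the graph has an orientation in which two edges have the same color exactly when they have the same head. These are the colorings covered by Edmonds' theorem. The \emph{defect} of a coloring is the least number of edges whose deletion leaves an in-star coloring. We think of the deleted edges as \emph{misplaced}.

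\paragraph{Previous work.}

B\'erczi, Cs\'aji, and Kir\'aly~\cite{bck} proved that {\sc Packing Rainbow Spanning Trees} is NP-complete for $k=2$, even if $G$ is the union of two spanning trees and all color classes have size two. Independently, H\"orsch, Kaiser, and Kriesell~\cite{hkk} proved NP-completeness for every $k\geq2$, for unions of $k$ spanning trees with color classes of size $k$. To our knowledge, these are the strongest hardness results known for the problem. Both papers derive hardness results for decomposing digraphs under in-degree constraints.

These reductions leave two things open. First, the number of color classes that are not stars grows with the input. Hence they do not exclude an efficient algorithm for colorings close to those of Edmonds' theorem. Second, their instances have $\gamma^*(G)=k$, and the proofs rely on every edge being used. Hence they say nothing about instances with room to spare.

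More is known when one covers by common independent sets instead of packing common bases. Aharoni and Berger~\cite{aharoni2006} showed that twice the obvious lower bound suffices. Arndt, Moseley, Pruhs, Swamy, and Zlatin~\cite{arndt2026} recently made this algorithmic, and gave an approximation scheme for large covering numbers. These results do not produce disjoint bases.

\paragraph{Our results.}

Our main result locates the border of tractability in terms of the defect, for every $k\geq2$.
\begin{itemize}
\item For defect two, the problem is NP-complete (Theorem~\ref{thm:hard}). This holds even if $G$ is the union of $k$ spanning trees, all color classes have size $k$, and deleting a single color class leaves an in-star coloring. The hardness theorems of~\cite{bck,hkk} for rainbow spanning trees follow.
\item For defect at most one, $\gamma(G)=\lfloor\gamma^*(G)\rfloor$, and an optimal packing can be found in polynomial time (Theorem~\ref{thm:easy}). This extends Edmonds' theorem.
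\end{itemize}
Thus neither ``two edges'' nor ``one color class'' can be lowered in Theorem~\ref{thm:hard}, unless $\mathrm{P}=\mathrm{NP}$.

We then show that hardness does not depend on the instance being tight. For every $k\geq2$ and $\varepsilon>0$, the problem is NP-complete on instances with $\gamma^*(G)\geq k+1-\varepsilon$ (Theorem~\ref{thm:slack}). In particular, $\gamma^*(G)$ can be arbitrarily close to $3$ while any two rainbow spanning trees share an edge. We do not know whether $\varepsilon=0$ is possible; see the end of Section~\ref{sec:slack}.

Our last result concerns the following problem. A graph is \emph{$k$-partition-connected} if it contains $k$ edge-disjoint spanning trees.

\problembox{Decomposition of $k$-partition-connected Digraphs}{A digraph with a $k$-partition-connected underlying graph, in which a vertex $r$ has in-degree $0$ and all other vertices have in-degree at least $k$.}{Are there $k$ arc-disjoint weakly connected spanning subgraphs, each containing an arc entering $v$ for every vertex $v\neq r$?}

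By Edmonds' theorem, the answer is yes if no in-degree exceeds $k$. NP-completeness for $k=2$ was shown in~\cite{bck}. We prove NP-completeness for every $k\geq2$ when just one vertex has in-degree larger than $k$ (Theorem~\ref{thm:digraph}).

The reductions use a $K_4$ with three multiplied edges. This graph is due to McDiarmid (see~\cite{chow2009}), and its key property was proved in~\cite{hkk}. The earlier reductions use many copies of $K_4$ to encode the variables and constraints of the input. For Theorem~\ref{thm:hard} we use a single copy, which forces two trees to route two prescribed paths through a digraph. Reductions from the two paths problem are familiar for arc-disjoint branchings, see e.g.~\cite{bangjensen1991}. The proof of Theorem~\ref{thm:easy} uses splitting-off and pinching in the manner of Mader~\cite{mader1982} and of Frank and Szeg\H{o}~\cite{frank2003}.

\paragraph{Paper organization.}

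Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:rainbow} treats colorings of defect two and one. Instances with fractional slack are discussed in Section~\ref{sec:slack}, and digraph decompositions in Section~\ref{sec:digraph}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{General notation.}

We write $[k]=\{1,\dots,k\}$, and $X+x$ and $X-x$ for adding and removing an element. Graphs have at least two vertices and may have parallel edges. Loops occur only in Section~\ref{sec:digraph}. Disjointness of trees always refers to edges. For a graph $G=(V,E)$, the degree of $v$ is $d_G(v)$, and the number of edges induced by $U\subseteq V$ is $i_G(U)$. For a partition $\cP$ of $V$, the set of edges joining different parts is $\delta(\cP)$. The class of color $c$ is $E_c$. An \emph{$r$-arborescence} is a spanning tree directed away from $r$.

Edmonds' theorem~\cite{edmonds1973} states that a digraph has $k$ disjoint $r$-arborescences if and only if at least $k$ arcs enter every nonempty vertex set not containing $r$. The arborescences can be found in polynomial time.

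\paragraph{Multiple trees.}

Following~\cite{hkk}, a \emph{$k$-multiple tree} is a graph that decomposes into $k$ spanning trees. By Nash-Williams' theorem~\cite{nashwilliams1964}, $G=(V,E)$ is a $k$-multiple tree if and only if
\begin{equation}\label{eq:nw}
|E|=k(|V|-1)\quad\text{and}\quad i_G(U)\leq k(|U|-1)\ \text{ for all }\emptyset\neq U\subseteq V.
\end{equation}
All degrees in such a graph are at least $k$, and deleting a vertex of degree $k$ preserves~\eqref{eq:nw}.

To \emph{pinch} $j\leq k$ edges, add a new vertex $v$, replace each chosen edge $xu$ by $xv$ and $vu$, and add $k-j$ further edges between $v$ and old vertices. Pinching also preserves~\eqref{eq:nw}. Indeed, the number of edges grows by $k$, and for any set $U$ of old vertices, $U+v$ induces at most $k$ more edges than $U$ did before.

\paragraph{The gadget.}

For $k\geq2$, let $K$ be the following graph on $\{o,p_1,p_2,p_3\}$. It has a bundle $S_i$ of $k-1$ parallel edges $op_i$ for each $i\in[3]$, and three single edges
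\[
f_1=p_2p_3,\qquad f_2=p_1p_3,\qquad f_3=p_1p_2.
\]
It decomposes into spanning trees $Q_1,\dots,Q_k$ as follows. The tree $Q_1$ consists of $f_1$, an edge of $S_1$, and an edge of $S_3$. The tree $Q_2$ consists of $f_2$, $f_3$, and an edge of $S_2$. Every other tree has one edge from each bundle.

In any decomposition of $K$ into spanning trees, each bundle is avoided by exactly one tree. The next lemma is from~\cite{hkk}; we include its short proof.

\begin{lem}\label{lem:gadget}
Suppose that $K$ is decomposed into $k$ spanning trees, each containing exactly one edge of $S_3+f_3$. Then the tree containing $f_1$ avoids $S_2$, the tree containing $f_2$ avoids $S_1$, and these two trees are different.
\end{lem}
\begin{proof}
Suppose that a tree $T$ contains $f_1$ and an edge of $S_2$. An edge of $S_3$ would close a triangle, so the third edge of $T$ is $f_3$. Thus $T$ is the tree avoiding $S_1$, and $f_2\notin T$. The tree containing $f_2$ then meets both $S_1$ and $S_3$, so it is a triangle, a contradiction. The second assertion is symmetric. Finally, a tree containing both $f_1$ and $f_2$ would avoid $S_1$, $S_2$, and $f_3$. The tree containing $f_3$ would then meet both $S_1$ and $S_2$, and would be a triangle.
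\end{proof}

\paragraph{Disjoint paths.}

Let $H_0$ be a loopless digraph with distinct \emph{sources} $s_1,s_2$ and \emph{sinks} $t_1,t_2$ such that
\begin{enumerate}
\item[(P1)] the sources have in-degree $0$ and out-degree $1$, the sinks have out-degree $0$, and every vertex other than the sources has in-degree $1$ or $2$;
\item[(P2)] there are arc-disjoint $s_1$--$t_2$ and $s_2$--$t_1$ paths.
\end{enumerate}
The digraph $H$ obtained by subdividing every arc of $H_0$ once is called \emph{prepared}. It also satisfies (P1) and (P2). We call $H$ \emph{linked} if it has arc-disjoint $s_1$--$t_1$ and $s_2$--$t_2$ paths.

\begin{lem}\label{lem:paths}
It is NP-complete to decide whether a prepared digraph is linked.
\end{lem}
\begin{proof}
Fortune, Hopcroft, and Wyllie~\cite{fhw1980} proved that it is NP-complete to decide whether a digraph with distinct vertices $x_1,x_2,y_1,y_2$ has vertex-disjoint $x_1$--$y_1$ and $x_2$--$y_2$ paths. Given such an instance, replace each vertex $x$ by an arc $x^-x^+$ and each arc $xy$ by $x^+y^-$. For $i\in[2]$, add vertices $s_i,s'_i,t'_i,t_i$ and arcs
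\[
s_is'_i,\quad s'_ix_i^-,\quad y_i^+t'_i,\quad t'_it_i,\quad s'_it'_{3-i}.
\]
The arcs of the last type ensure (P2), and they lie on no $s_1$--$t_1$ or $s_2$--$t_2$ path. While some $x^-$ has in-degree at least three, redirect two of its entering arcs to a new vertex, and add an arc from that vertex to $x^-$. Then delete the vertices not reachable from a source, and subdivide all arcs. The result is prepared. Since $x^-x^+$ is the only arc leaving $x^-$, it is linked if and only if the required vertex-disjoint paths exist.
\end{proof}

\section{Packing rainbow spanning trees}
\label{sec:rainbow}

\subsection{Two misplaced edges}

\begin{thm}\label{thm:hard}
For every fixed $k\geq2$, {\sc Packing Rainbow Spanning Trees} is NP-complete even when $G$ is a $k$-multiple tree, every color class has exactly $k$ edges, and both of the following hold:
\begin{enumerate}
\item[(a)] deleting two suitable edges leaves an in-star coloring;
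\item[(b)] deleting one suitable color class leaves an in-star coloring.
\end{enumerate}
For $k=2$, we may also require $G$ to be simple.
\end{thm}
\begin{proof}
The problem is clearly in NP. Let $H$ be a prepared digraph, and put $W=V(H)-\{s_1,s_2\}$. Take the disjoint union of $H$ and $K$, and fix vertices $a_1,a_2,b_1,b_2,z$ of $K$, not necessarily distinct. We specify them only at the end, as the claims below hold for any choice. Add the following edges:
\begin{itemize}
\item for each $x\in W$, parallel arcs from $z$ to $x$ that raise the in-degree of $x$ to $k$;
\item for $i\in[2]$, a bundle $L_i$ of $k-1$ parallel edges $s_ia_i$, and a single edge $g_i=t_ib_i$.
\end{itemize}
Let $G$ be the underlying undirected graph. We use the word ``arc'' for the arcs of $H$ and the added arcs leaving $z$. For each $x\in W$, the arcs entering $x$ form a color class. There are five further classes:
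\[
S_3+f_3,\qquad L_1+f_1,\qquad L_2+f_2,\qquad S_2+g_1,\qquad S_1+g_2 .
\]
Every class has $k$ edges. We write $G/K$ for the graph obtained by contracting $K$ to a vertex.

\begin{cl}\label{cl:complete}
Let $\sigma$ be a permutation of $[2]$, and let $P_1,P_2$ be arc-disjoint paths in $H$, where $P_i$ goes from $s_i$ to $t_{\sigma(i)}$. Then $G/K$ decomposes into spanning trees $R_1,\dots,R_k$, each having exactly one arc entering each $x\in W$. The other edges of $R_i$ are $g_{\sigma(i)}$ and an edge of $L_{3-i}$ if $i\leq2$, and one edge from each of $L_1$ and $L_2$ if $i\geq3$.
\end{cl}
\begin{proof}
View $P_1$ and $P_2$ as paths of $H_0$. By (P1), we can label the arcs of $H_0$ by $1$ and $2$ so that the arcs of $P_i$ get label $i$, and arcs with a common head get different labels. We define arc sets $F_1,\dots,F_k$. Suppose that the arc $xy$ has label $i$ and is subdivided by $m$. Put $my$ into $F_i$. Put $xm$ into $F_i$ if $xy$ is on $P_i$, and into $F_{3-i}$ otherwise. So far, each set has at most one arc entering any vertex. Distribute the arcs leaving $z$ so that each of $F_1,\dots,F_k$ has exactly one arc entering each $x\in W$.

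A directed cycle in $F_i$ would lie in $H$, and would consist of arcs of $H_0$ with both halves in $F_i$. All such arcs are on $P_i$, so there is no such cycle. Hence $F_i$ forms three vertex-disjoint trees rooted at $z$, $s_1$, and $s_2$, which together cover $W$. For $i\leq2$, the vertex $t_{\sigma(i)}$ is in the tree of $s_i$. Therefore adding the edges listed in the claim turns each $F_i$ into a spanning tree of $G/K$.
\end{proof}

By (P2) and Claim~\ref{cl:complete}, $G/K$ is a $k$-multiple tree. So is $K$, and hence so is $G$.

\begin{cl}\label{cl:yes}
If $H$ is linked, then $G$ decomposes into $k$ rainbow spanning trees.
\end{cl}
\begin{proof}
Apply Claim~\ref{cl:complete} with $\sigma$ the identity, and take the spanning trees $Q_i\cup R_i$. Each has one arc entering each $x\in W$. Their edges in the remaining five classes are as follows, where the name of a bundle stands for one of its edges:
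\[
\begin{array}{c|ccccc}
 & S_3+f_3 & L_1+f_1 & L_2+f_2 & S_2+g_1 & S_1+g_2\\ \hline
i=1 & S_3 & f_1 & L_2 & g_1 & S_1\\
i=2 & f_3 & L_1 & f_2 & S_2 & g_2\\
i\geq3 & S_3 & L_1 & L_2 & S_2 & S_1
\end{array}
\]
Thus all the trees are rainbow.
\end{proof}

\begin{cl}\label{cl:no}
If $G$ has $k$ disjoint rainbow spanning trees, then $H$ is linked.
\end{cl}
\begin{proof}
The trees use all edges of $G$, so each has exactly one edge of each color. Since $K$ has $3k$ edges, each tree contains a spanning tree of $K$, and Lemma~\ref{lem:gadget} applies. Let $T_i$ be the tree containing $f_i$ for $i\in[2]$. Then $T_1\neq T_2$, and $T_i$ avoids $S_{3-i}$. By the definition of the color classes, $T_i$ contains $g_i$ and an edge of $L_{3-i}$.

Each vertex of $W$ is entered by exactly one arc of $T_i$. Follow these arcs backwards from $t_i$. As $T_i$ has no cycle, we obtain a path that starts at $z$, $s_1$, or $s_2$. If it starts at $z$, then together with $g_i$ and the part of $T_i$ in $K$ it closes a cycle. The same happens if it starts at $s_{3-i}$, because $T_i$ contains an edge of $L_{3-i}$. Hence $T_i$ contains an $s_i$--$t_i$ path of $H$, and the two paths are arc-disjoint.
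\end{proof}

Now set
\[
a_1=p_3,\qquad a_2=p_1,\qquad b_1=p_2,\qquad b_2=o,\qquad z=p_1 .
\]
Direct the classes $L_1+f_1$, $L_2+f_2$, $S_2+g_1$, and $S_1+g_2$ towards $p_3$, $p_1$, $p_2$, and $o$, respectively, and keep the directions of the arcs. This shows that deleting the class $S_3+f_3$ leaves an in-star coloring, which proves (b). For (a), delete only $f_1$ and $f_3$. Direct $L_1$ towards $s_1$ and $S_3$ towards $p_3$, and direct all other edges as before.

If $k=2$, then every bundle is a single edge, and (P1) gives at most one arc from $z$ to any vertex. Since $z\notin\{b_1,b_2\}$, the graph $G$ is simple. The theorem follows from Lemma~\ref{lem:paths} and Claims~\ref{cl:yes} and~\ref{cl:no}.
\end{proof}

\subsection{One misplaced edge}

\begin{thm}\label{thm:easy}
Let $G=(V,E)$ be an edge-colored graph of defect at most one, and let $k$ be a positive integer. Then $G$ has $k$ disjoint rainbow spanning trees if and only if
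\begin{equation}\label{eq:cond}
\sum_{c}\min\{k,\ |E_c\cap\delta(\cP)|\}\ \geq\ k(|\cP|-1)\qquad\text{for every partition $\cP$ of $V$.}
\end{equation}
Moreover, $\gamma(G)=\lfloor\gamma^*(G)\rfloor$, and a maximum packing can be found in polynomial time.
\end{thm}

We first need a splitting-off lemma in the spirit of~\cite{mader1982,frank2003}, in which the two sides of the pairs are prescribed.

\begin{lem}\label{lem:split}
Let $G$ be a $k$-multiple tree, and let $v$ be a vertex with $d_G(v)<2k$. Let $I$ be a set of $k$ edges at $v$, and let $O$ be the set of the other edges at $v$. Then the edges of $O$ can be paired with distinct edges of $I$ so that the following graph is a $k$-multiple tree: take $G-v$, and add an edge $xu$ for each pair $vx\in I$, $vu\in O$.
\end{lem}
\begin{proof}
Let $V'=V-v$, and start with $G'=G-v$. We add the new edges to $G'$ one at a time, and remove the paired edges from $I$ and $O$. Throughout, $|I|>|O|$. For $U\subseteq V'$, let $I(U)$ and $O(U)$ be the numbers of edges of $I$ and $O$ with an end in $U$. For nonempty $U\subseteq V'$, put
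\[
s(U)=k(|U|-1)-i_{G'}(U),\qquad h(U)=s(U)-O(U)+I(V'-U).
\]
Both functions are submodular on intersecting pairs. We maintain $s\geq0$ and $h\geq0$. Initially these inequalities are~\eqref{eq:nw} for $U$ and for $U+v$, respectively.

Take an edge $vu\in O$. We have $s(\{u\})=0$. By submodularity, there is a unique maximal set $T$ with $u\in T$ and $s(T)=0$. Call a nonempty set $U$ \emph{critical} if $u\notin U$ and $h(U)=0$. A critical set satisfies $I(V'-U)\leq O(U)$, and in particular $I(U)>0$. Two critical sets $U,U'$ must intersect, since otherwise
\[
|I|\leq I(V'-U)+I(V'-U')\leq O(U)+O(U')\leq|O|.
\]
By submodularity, their intersection is critical.

We choose $vx\in I$ such that $x\notin T$ and $x$ lies in all critical sets. If there is no critical set, this is possible because $h(T)\geq0$ gives $I(V'-T)\geq O(T)\geq1$. Otherwise, let $Z$ be the smallest critical set. If $Z$ met $T$, then submodularity would give $s(Z\cup T)\leq s(Z)$. As $O(Z\cup T)>O(Z)$, this would imply $h(Z\cup T)<h(Z)=0$. Hence $Z\cap T=\emptyset$, and any edge of $I$ with an end in $Z$ will do.

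Pair $vx$ with $vu$, and add the edge $xu$. No set with $s=0$ contained both $x$ and $u$, so $s$ stays nonnegative. The value $h(U)$ drops by one if $x,u\notin U$, and is unchanged otherwise. No set avoiding both $x$ and $u$ was critical, so $h$ stays nonnegative. When $O$ becomes empty, $G'$ has $k(|V'|-1)$ edges and satisfies~\eqref{eq:nw}.
\end{proof}

The next lemma removes one arborescence and keeps the misplaced edge in the remainder.

\begin{lem}\label{lem:peel}
Let $k\geq2$, let $G=(V,E)$ be a $k$-multiple tree, and let $e\in E$. Let $D$ be an orientation of $G-e$ in which a vertex $r$ has in-degree $0$, another vertex $r'$ has in-degree $k-1$, and all other vertices have in-degree $k$. Then $D$ has an $r$-arborescence $A$ such that $G-A$ is a $(k-1)$-multiple tree.
\end{lem}
\begin{proof}
We use induction on $|V|$ and distinguish three cases.

\emph{Case 1: $e$ is incident with $r'$.} This includes the case $|V|=2$. Direct $e$ towards $r'$. Every nonempty $U\subseteq V-r$ is then entered by $k|U|-i_G(U)\geq k$ arcs. By Edmonds' theorem, the digraph decomposes into $k$ $r$-arborescences. Let $A$ be one that avoids $e$.

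\emph{Case 2: $e$ is not incident with $r'$, and $d_G(r')=k$.} Exactly one arc $r'u$ leaves $r'$, and $u\neq r$. Apply induction to $G-r'$, with $u$ in the role of $r'$, to get an arborescence $A'$. Let $A$ consist of $A'$ and any arc entering $r'$. Then $G-A$ arises from the $(k-1)$-multiple tree $G-r'-A'$ by adding a vertex of degree $k-1$.

\emph{Case 3: $d_G(r')\geq k+1$.} We have $\sum_{v\in V}(2k-d_G(v))=2k$. The vertices $r$ and $r'$ contribute at most $k$ and $k-1$ to this sum. Hence some $v\notin\{r,r'\}$ has degree $k+d$ with $0\leq d\leq k-1$. Apply Lemma~\ref{lem:split} at $v$, where $I$ is the set of arcs entering $v$, and let $G'$ be the resulting graph. If a new edge $xu$ comes from an arc $vu$, direct it towards $u$. If it comes from $e$, let it take the role of $e$. The in-degrees do not change, so induction gives an arborescence $A'$ in $G'$. Let $x_1u_1,\dots,x_ju_j$ be the new arcs in $A'$.

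If $j=0$, let $A$ consist of $A'$ and an unpaired arc of $I$, which exists as $d<k$. If $j\geq1$, we may assume that $x_1$ is closest to $r$ in $A'$ among $x_1,\dots,x_j$. Replace the $j$ new arcs of $A'$ by
\[
x_1v,\ vu_1,\ \dots,\ vu_j
\]
to obtain $A$. The $r$--$x_1$ path of $A'$ has no new arc, so $v$ is reachable from $r$ in $A$. Then so is every other vertex: if its path in $A'$ uses new arcs, we can join this path from $v$ at the head of the last of them.

In both cases, $A$ is an $r$-arborescence of $D$. The graph $G-A$ arises from the $(k-1)$-multiple tree $G'-A'$ by pinching its $d-j\leq k-1$ new edges. The further edges at $v$ are the remaining $k-1-(d-j)$ edges of $I$. Hence $G-A$ is a $(k-1)$-multiple tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
A rainbow spanning tree has at least $|\cP|-1$ edges in $\delta(\cP)$. In a fractional packing of total weight $k$, the edges of $E_c\cap\delta(\cP)$ carry total load at most $\min\{k,|E_c\cap\delta(\cP)|\}$. Thus $\gamma^*(G)\geq k$ implies~\eqref{eq:cond}. It remains to construct $k$ trees from~\eqref{eq:cond}.

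Consider the $k$-fold union of the graphic matroid of $G$, and the partition matroid that allows $k$ edges of each color. By the matroid union theorem (see~\cite{schrijver2003}), their rank functions are
\[
r_1(X)=\min_{\cP}\bigl\{k(|V|-|\cP|)+|X\cap\delta(\cP)|\bigr\},\qquad r_2(X)=\sum_c\min\{k,|X\cap E_c|\}.
\]
If $\cP$ attains the minimum for $X$, then~\eqref{eq:cond} gives
\[
r_1(X)+r_2(E-X)\geq k(|V|-|\cP|)+r_2(\delta(\cP))\geq k(|V|-1).
\]
By the matroid intersection theorem~\cite{edmonds1970}, $G$ has a spanning subgraph that is a $k$-multiple tree and has at most $k$ edges of each color. Its defect is at most one, so we may assume that it is $G$ itself.

Choose an edge $e$ and an orientation showing that $G-e$ has an in-star coloring. All in-degrees are at most $k$. If the color of $e$ occurs in $G-e$, let $r'$ be the common head of the arcs of this color. Otherwise, let $r'$ be any vertex of in-degree less than $k$. In both cases, $r'$ has in-degree at most $k-1$. Add a new vertex $r$, and add arcs leaving $r$ that raise the in-degree to $k-1$ at $r'$ and to $k$ at every other vertex of $V$. This takes exactly $k$ arcs, so the new graph is a $k$-multiple tree.

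Apply Lemma~\ref{lem:peel} successively with $k,k-1,\dots,2$. We obtain $k-1$ arborescences avoiding $e$. What is left is a spanning tree that contains $e$, no arc entering $r'$, and one arc entering each vertex of $V-r'$. As $r$ has degree $k$, it is a leaf in all $k$ trees. Deleting it gives $k$ disjoint rainbow spanning trees of $G$.

All steps take polynomial time. To find $e$ and the orientation, try each edge, and use bipartite matching to assign to the color classes distinct vertices incident with all their edges. The sets $T$ and $Z$ of Lemma~\ref{lem:split} can be found by submodular function minimization. Finally, we try all $k\leq|E|$.
\end{proof}

Deleting an edge lowers $\gamma^*$ by at most one. Hence, for a coloring of defect $d\geq1$, Theorem~\ref{thm:easy} gives $\gamma(G)\geq\lfloor\gamma^*(G)\rfloor-d+1$. For defect two, $\gamma(G)$ is therefore $\lfloor\gamma^*(G)\rfloor$ or $\lfloor\gamma^*(G)\rfloor-1$, and by Theorem~\ref{thm:hard} it is NP-hard to tell which.

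\section{Further results}
\label{sec:further}

\subsection{Instances with fractional slack}
\label{sec:slack}

\begin{thm}\label{thm:slack}
For every fixed $k\geq2$ and $\varepsilon>0$, {\sc Packing Rainbow Spanning Trees} is NP-complete even when $\gamma^*(G)\geq k+1-\varepsilon$ and the number of colors is $|V(G)|-1$.
\end{thm}
\begin{proof}
Let $H$ be a prepared digraph, and put $W=V(H)-\{s_1,s_2\}$. We first build a graph $G_0$ on the vertex set $\{o,p_1,p_2,p_3,y,y'\}\cup W$. The colors are $\alpha,\beta,\omega$, and $c(x)$ for $x\in V(H)$. Two of the edges are \emph{blank}, that is, uncolored. The edges are the following.
\begin{center}
\begin{tabular}{ll}
\toprule
ends & edges\\
\midrule
$op_1$ & $k+1$ of color $\alpha$\\
$op_2$ & $k-1$ of color $c(s_2)$\\
$op_3$ & $k+1$ of color $\beta$\\
$p_2p_3$ & one of color $c(t_2)$\\
$p_1p_3$ & one of color $c(t_1)$\\
$p_1p_2$ & $k+1$ of color $\omega$\\
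$oy$ & one of color $\alpha$, and one blank\\
$oy'$ & one of color $\beta$, $k-1$ of color $\omega$, and one blank\\
$ox$, $x\in W$ & $k+1$ of color $c(x)$, and one of color $c(w)$ for each arc $wx$ of $H$\\
\bottomrule
\end{tabular}
\end{center}
A spanning tree of $G_0$ consists of a spanning tree on $\{o,p_1,p_2,p_3\}$ and one edge at each other vertex. It has $|V(H)|+3$ edges, which equals the number of colors. Call it \emph{admissible} if its colored edges have distinct colors. Call admissible trees \emph{compatible} if no two of them share a colored edge.

A tree \emph{follows} a path $P$ of $H$ from $s_i$ to $t_j$ if it attaches each $x\in W$ on $P$ by the edge of the arc of $P$ entering $x$, and each other $x\in W$ by an edge of color $c(x)$. The edges at $W$ then use the color $c(s_i)$ and the colors $c(x)$ for $x\in W-t_j$. A tree following no path attaches every $x\in W$ by an edge of color $c(x)$. It follows that trees of the types below are admissible.
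\begin{center}
\begin{tabular}{cllll}
\toprule
type & path followed & edges on $\{o,p_1,p_2,p_3\}$ & at $y$ & at $y'$\\
\midrule
$A$ & none & $op_1,\ op_2,\ op_3$ & blank & $\omega$\\
$B$ & $s_2$ to $t_1$ & $op_1,\ p_1p_3,\ p_1p_2$ & blank & $\beta$\\
$C$ & $s_1$ to $t_2$ & $op_3,\ p_2p_3,\ p_1p_2$ & $\alpha$ & blank\\
$Z$ & $s_1$ to $t_2$ & $op_2,\ p_2p_3,\ p_1p_2$ & $\alpha$ & $\beta$\\
$X_1$ & $s_1$ to $t_1$ & $op_2,\ p_1p_3,\ p_1p_2$ & $\alpha$ & $\beta$\\
$X_2$ & $s_2$ to $t_2$ & $op_1,\ op_3,\ p_2p_3$ & blank & $\omega$\\
\bottomrule
\end{tabular}
\end{center}
Using the paths of (P2), take $k-1$ trees of type $A$, one of type $B$, and one of type $C$. With suitable choices of parallel edges, we get compatible trees $Y_1,\dots,Y_{k+1}$, each with exactly one blank edge. By (P2), there is also a tree $Z$ of type $Z$, and it has no blank edge.

If $H$ is linked, then we can take $k-2$ trees of type $A$, one of type $X_1$, and one of type $X_2$. These give $k$ compatible trees, one with no blank edge and the others with exactly one. We now prove the converse.

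\begin{cl}\label{cl:blank}
If $G_0$ has $k$ compatible admissible trees that use blank edges at most $k-1$ times in total, then $H$ is linked.
\end{cl}
\begin{proof}
There is only one colored edge at $y$. Hence one tree $T$ contains this edge, the other $k-1$ trees contain the blank edge at $y$, and no tree contains the blank edge at $y'$. So $T$ uses every color. As $s_1$ has out-degree one, there is only one edge of color $c(s_1)$. Hence each of the other trees uses every color except $c(s_1)$. We draw three conclusions.
\begin{itemize}
\item By considering the color $\alpha$, we see that $T$ is the only tree without an edge $op_1$.
\item The color $c(s_2)$ has exactly $k$ edges, so all of them are used. Thus exactly one tree $T'$ has no edge $op_2$.
\item All $k$ colored edges at $y'$ are used. The $k-1$ trees with color $\omega$ at $y'$ have an edge $op_3$ and no edge $p_1p_2$. The remaining tree has an edge $p_1p_2$ and no edge $op_3$.
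\end{itemize}
The trees have $3k$ edges on $\{o,p_1,p_2,p_3\}$, and we have accounted for $3k-2$ of them. So the edges $p_2p_3$ and $p_1p_3$ are also used. The used edges form a copy of $K$, decomposed as in Lemma~\ref{lem:gadget}. Therefore $T\neq T'$, the tree $T$ contains $p_1p_3$, and $T'$ contains $p_2p_3$.

In $T$, the color $c(t_1)$ is used on $p_1p_3$. So $t_1$ is attached by the edge of an arc $wt_1$, which has color $c(w)$. If $w\in W$, then $w$ is in turn attached by the edge of an arc, and so on. No vertex repeats, because no color repeats and $t_1$ has out-degree $0$. We obtain a path of $H$ from a source to $t_1$. Since $T$ uses $c(s_2)$ on an edge $op_2$, this source is $s_1$.

In the same way, $T'$ gives a path from a source to $t_2$. This source is $s_2$, as $T'$ does not use $c(s_1)$. The paths are arc-disjoint because $T$ and $T'$ are compatible.
\end{proof}

Let $N=\max\{k,\lceil k(k+1)/\varepsilon\rceil\}$. Take $N$ copies of $G_0$ with disjoint sets of colors, and identify the copies of $o$. Introduce $N-1$ new colors, and replace every blank edge by $k+1$ parallel edges of each new color. Let $G$ be the resulting graph. A rainbow spanning tree of $G$ amounts to an admissible tree in each copy, with at most $N-1$ blank edges in total, which receive distinct new colors.

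Suppose that $G$ has $k$ disjoint rainbow spanning trees. They use at most $k(N-1)$ edges of new colors, so at most $k-1$ such edges lie in some copy. By Claim~\ref{cl:blank}, $H$ is linked.

Conversely, suppose that $H$ is linked. In the $q$th copy for $q\leq k$, use the $k$ compatible trees found above, and give the one with no blank edge to the $q$th tree of $G$. In the other copies, use $Y_1,\dots,Y_k$. Each of the $k$ resulting trees has $N-1$ blank edges, so we get $k$ disjoint rainbow spanning trees of $G$.

Next we bound $\gamma^*(G)$, whether or not $H$ is linked. For $i\in[k+1]$ and $q\in[N]$, let $T_{i,q}$ consist of $Z$ in the $q$th copy and $Y_i$ in all other copies. Give its $N-1$ blank edges distinct new colors, always taking the $i$th of the $k+1$ parallel edges of that color. An edge of a new color lies in at most $N$ of these trees. Any other edge lies in at most $k+1$ of them through $Z$, and in at most $N-1$ through the trees $Y_i$. Thus the weights $1/(N+k)$ form a fractional packing, and
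\[
\gamma^*(G)\geq\frac{(k+1)N}{N+k}=k+1-\frac{k(k+1)}{N+k}\geq k+1-\varepsilon .
\]

Finally, every rainbow spanning tree of $G$ misses exactly $N-1$ colors. Add $N-1$ vertices, each joined to $o$ by $k+1$ edges of every color. The number of colors becomes one less than the number of vertices. Both packings above extend by placing the missing colors at the new vertices, using the $i$th parallel edges for trees of index $i$. Conversely, deleting the new vertices from a rainbow spanning tree leaves a rainbow spanning tree of $G$. The theorem follows from Lemma~\ref{lem:paths}.
\end{proof}

If $H$ is not linked, we get graphs with $\gamma(G)\leq k-1$ and $\gamma^*(G)\geq k+1-\varepsilon$. So the additive integrality gap of packing common bases can be arbitrarily close to two, already for a graphic matroid and a partition matroid.

We were unable to decide whether the gap can reach two, or whether
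\[
\gamma(G)\geq\lfloor\gamma^*(G)\rfloor-1
\]
holds for all colorings. If it holds, then the slack in Theorem~\ref{thm:slack} is best possible, and $\gamma(G)$ can be estimated within a factor of two by linear programming. That factor would be optimal by Theorem~\ref{thm:hard}. The analogous inequality for perfect matchings in general graphs is false~\cite{rizzi1999}.

\subsection{Decomposition of $k$-partition-connected digraphs}
\label{sec:digraph}

As in~\cite{bck}, the input digraph may have loops, and they count towards the in-degrees.

\begin{thm}\label{thm:digraph}
For every fixed $k\geq2$, {\sc Decomposition of $k$-partition-connected Digraphs} is NP-complete even when one vertex has in-degree $3k$ and all other vertices except $r$ have in-degree exactly $k$.
\end{thm}
\begin{proof}
Take the graph $G$ from the proof of Theorem~\ref{thm:hard}, this time with $a_1=p_2$, $a_2=p_3$, and $b_1=b_2=z=o$. It is a $k$-multiple tree, and by Claims~\ref{cl:yes} and~\ref{cl:no} it decomposes into rainbow spanning trees if and only if $H$ is linked.

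Add a vertex $s_3$, a bundle $L_3$ of $k-1$ edges $s_3p_1$, and an edge $g_3=s_3o$. Replace the color class $S_3+f_3$ by the two classes $L_3+f_3$ and $S_3+g_3$. The resulting graph $G_1$ is a $k$-multiple tree whose classes have size $k$.

In a rainbow decomposition of $G_1$, each tree has exactly one edge from each of $L_3+g_3$, $L_3+f_3$, and $S_3+g_3$. It therefore has exactly one edge of $S_3+f_3$, and deleting $s_3$ gives a rainbow decomposition of $G$. Conversely, a rainbow decomposition of $G$ extends to $G_1$ by giving $g_3$ to the tree containing $f_3$, and an edge of $L_3$ to every other tree.

We now define a digraph $D$. Direct the classes $L_1+f_1$, $L_2+f_2$, and $L_3+f_3$ towards $p_2$, $p_3$, and $p_1$, respectively, and keep the directions of the arcs entering $W$. The three remaining classes are $S_2+g_1$, $S_1+g_2$, and $S_3+g_3$, and all their edges have $o$ as an end. For the $i$th of these classes, move this end to a new vertex $o_i$, direct the class towards $o_i$, and add $k$ parallel arcs from $o_i$ to $o$. Finally, add $k$ loops at each of $s_1$ and $s_2$, and put $r=s_3$. The in-degrees are as stated, with $o$ having in-degree $3k$.

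Disregarding loops, contracting the three bundles $o_io$ in the underlying graph of $D$ gives $G_1$. Hence this graph is a $k$-multiple tree, and $D$ is a valid instance. Any $k$ disjoint weakly connected spanning subgraphs of $D$ must be spanning trees together with some loops, and each has one arc from each bundle $o_io$. The in-degree requirement says that each also has one loop at $s_1$, one loop at $s_2$, and exactly one edge from each color class of $G_1$. Thus $D$ has a solution if and only if $G_1$ has a rainbow decomposition, that is, if and only if $H$ is linked.
\end{proof}

H\"orsch, Kaiser, and Kriesell~\cite{hkk}, answering a question of Frank, proved that it is NP-hard to decompose a digraph into $k$ spanning trees that obey given upper bounds on the in-degrees. Deleting the loops of $D$ shows that this remains true when the bound is $3$ at one vertex and at most $1$ at all others.

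\begin{thebibliography}{99}
\small

\bibitem{aharoni2006}
R.~Aharoni and E.~Berger.
The intersection of a matroid and a simplicial complex.
\emph{Trans. Amer. Math. Soc.}, 358(11):4895--4917, 2006.

\bibitem{arndt2026}
S.~Arndt, B.~Moseley, K.~Pruhs, C.~Swamy, and M.~Zlatin.
Approximation algorithms for matroid-intersection coloring with applications to Rota's basis conjecture.
arXiv:2604.03735, 2026.

\bibitem{bangjensen1991}
J.~Bang-Jensen.
Edge-disjoint in- and out-branchings in tournaments and related path problems.
\emph{J. Combin. Theory Ser. B}, 51(1):1--23, 1991.

\bibitem{bck}
K.~B\'erczi, G.~Cs\'aji, and T.~Kir\'aly.
On the complexity of packing rainbow spanning trees.
\emph{Discrete Math.}, 346, 2023. arXiv:2206.11924.

\bibitem{berczi2021}
K.~B\'erczi and T.~Schwarcz.
Complexity of packing common bases in matroids.
\emph{Math. Program.}, 188:1--18, 2021.

\bibitem{chow2009}
T.~Y. Chow.
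Reduction of Rota's basis conjecture to a problem on three bases.
\emph{SIAM J. Discrete Math.}, 23(1):369--371, 2009.

\bibitem{davies1976}
J.~Davies and C.~McDiarmid.
Disjoint common transversals and exchange structures.
\emph{J. London Math. Soc. (2)}, 14(1):55--62, 1976.

\bibitem{edmonds1970}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{edmonds1973}
J.~Edmonds.
Edge-disjoint branchings.
In \emph{Combinatorial Algorithms}, pages 91--96. Algorithmics Press, 1973.

\bibitem{fhw1980}
S.~Fortune, J.~Hopcroft, and J.~Wyllie.
The directed subgraph homeomorphism problem.
\emph{Theoret. Comput. Sci.}, 10(2):111--121, 1980.

\bibitem{frank2003}
A.~Frank and L.~Szeg\H{o}.
Constructive characterizations for packing and covering with trees.
\emph{Discrete Appl. Math.}, 131(2):347--371, 2003.

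\bibitem{hkk}
F.~H\"orsch, T.~Kaiser, and M.~Kriesell.
Rainbow bases in matroids.
\emph{SIAM J. Discrete Math.}, 38, 2024. arXiv:2206.10322.

\bibitem{mader1982}
W.~Mader.
Konstruktion aller $n$-fach kantenzusammenh\"angenden Digraphen.
\emph{European J. Combin.}, 3(1):63--67, 1982.

\bibitem{nashwilliams1964}
C.~St.~J.~A. Nash-Williams.
Decomposition of finite graphs into forests.
\emph{J. London Math. Soc.}, 39:12, 1964.

\bibitem{rizzi1999}
R.~Rizzi.
Indecomposable $r$-graphs and some other counterexamples.
\emph{J. Graph Theory}, 32(1):1--15, 1999.

\bibitem{schrijver2003}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
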